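# A Short Analysis of Nearest Neighbor Density Functional Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryu, Ganguly, Kim, Noh, and Lee constructed a fixed-$k$ nearest neighbor estimator of a general density functional by inverse Laplace transform. Their main theorem asserts that it is $L_2$-consistent under mild integrability conditions and bounds its mean squared error for smooth, bounded densities. A short, self-contained proof of both assertions is given. The density of the normalized nearest neighbor volume is compared with its Gamma limit factor by factor, which bounds the bias by the $L_1$ distance between the underlying density and its translates. For $\sigma$-Hölder densities on $\mathbb R^d$ and $m$ samples, the bias is $O(m^{-(\sigma\wedge1)/d})$ for every admissible $k$, which improves the original bound. The argument extends to functionals of two densities.

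## I. Introduction

Consider i.i.d. samples $X_1,\dots,X_m$ from a density $p$ on $\mathbb R^d$, from which we wish to estimate
$$T_f(p)=\int f(p(x))\,p(x)\,dx .$$
Differential entropy ($f(t)=\ln(1/t)$) and the $\alpha$-entropies ($f(t)=t^{\alpha-1}$) are the standard examples. Ryu et al. [1] found a $k$-nearest neighbor ($k$-NN) estimator for general $f$ that includes the classical ones [2], [3]. Their main theorem has two parts: $L_2$-consistency [1, Cor. III.3] and a convergence rate in mean squared error (MSE) [1, Cor. III.7]. This paper gives a simpler proof of both.

### A. The single-density estimator

Let $N=m-1$. For $x\in\mathbb R^d$, let $R_j(x)$ be the distance from $x$ to its $j$-th nearest neighbor among $X_1,\dots,X_N$. Define the normalized volume
$$U_j(x)=N\upsilon(R_j(x)),$$
where $\upsilon(t)$ is the volume of a ball of radius $t$. Let $U_{j,i}$ be the same statistic computed at $X_i$ from the other $N$ samples. It has the law of $U_j(X)$, where $X\sim p$ is independent of the samples.

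Write $\gamma_t(u)=t^ku^{k-1}e^{-tu}/\Gamma(k)$ for the Gamma density. The estimator of [1] is
$$\hat T=\frac1m\sum_{i=1}^m\phi(U_{k,i}),\qquad\text{where}\quad \int_0^\infty\phi(u)\gamma_t(u)\,du=f(t)\quad\text{for all }t>0. \tag{I.1}$$
Thus $u^{k-1}\phi(u)/\Gamma(k)$ is the inverse Laplace transform of $f(t)/t^k$.

Our starting point is a classical formula. Let $\bar h_x(u)$ be the average of $p$ over the ball of volume $u/N$ centered at $x$, and let $h_x(u)$ be its average over the bounding sphere.

**Proposition I.1.** *With $\kappa_N=\prod_{i=0}^{k-1}(1-i/N)$, the density of $U_k(x)$ is*
$$g_x(u)=\frac{u^{k-1}}{\Gamma(k)}\cdot\kappa_N\cdot h_x(u)\cdot\bar h_x(u)^{k-1}\cdot\Bigl(1-\frac{u\bar h_x(u)}N\Bigr)^{N-k}. \tag{I.2}$$

*Proof.* The variables $N\upsilon(\|X_i-x\|)$, $i\le N$, are i.i.d. with distribution function $u\bar h_x(u)/N$. In polar coordinates, their density is $h_x(u)/N$. Formula (I.2) is the density of their $k$-th order statistic. ∎

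The Gamma density has the same form, with the last four factors replaced by $1$, $t$, $t^{k-1}$, and $e^{-tu}$. Both of our bias results come from comparing these factors at $t=p(x)$.

### B. The double-density estimator

Given further independent samples $Y_1,\dots,Y_n$ from a density $q$, let $V_j(x)$ be $n$ times the volume of the $j$-NN ball of $x$ among them. The functional $T_f(p,q)=\int f(p(x),q(x))p(x)\,dx$ is estimated by
$$\hat T=\frac1m\sum_{i=1}^m\phi(U_{k,i},V_l(X_i)),\qquad\text{where}\quad\iint\phi(u,v)\gamma_s(u)\tilde\gamma_t(v)\,du\,dv=f(s,t). \tag{I.3}$$
Here $\tilde\gamma_t$ is the Gamma density with shape $l$ and rate $t$.

**Notation.** Distances are Euclidean, and $B(x,t)$ is an open ball. The measures with densities $p,q$ are $P,Q$, and $S$ is the closed support of $P$. Constants implied by $\lesssim$ may depend on the densities and the fixed parameters, but never on the sample sizes or on variables such as $x$ and $u$. A zeroth power always equals $1$. We assume $N\ge2k+2$ and $n\ge2l+2$.

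**Organization.** Section II compares our argument with earlier ones. Section III proves the main theorem using three short lemmas from Appendix A. The remaining material is not needed for that proof. Section IV and Appendix B treat two densities, and Appendix C shows that some other statements in [1] need amendment.

## II. Related work

The consistency proof in [1] follows Bulinski and Dimitrov [4], whose local maximal and minimal functions we also use. It splits the range of $U_k(x)$ into four intervals and integrates binomial tail bounds by parts on each.

The rate proof in [1] follows Gao, Oh, and Viswanath [5]. It too starts from the order statistic density, but bounds $|g_x-\gamma_{p(x)}|$ with a leading term $(1+u)(u/m)^{\sigma/d}$ [1, Lemma B.4]. In general this term cannot be integrated against $|\phi|$ over $(0,\infty)$. The proof therefore needs two cut points, separate inner and outer bias bounds, and a three-case choice of the cut points. It also treats a layer along the boundary separately. We know of no other proof at this level of generality.

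More direct arguments exist for special functionals. For differential entropy, one can use the Beta law of the probability mass of the $k$-NN ball; see Biau and Devroye [6, Ch. 7], Jiao, Gao, and Han [7], and Devroye and Györfi [8]. Singh and Póczos [9] treat functionals that admit an exact finite-sample bias correction. Penrose and Yukich [10] derive consistency, without rates and under different hypotheses, from a law of large numbers for stabilizing functionals. Zhao and Lai [11] obtain rates for Kullback–Leibler (KL) divergence by separating a central region from a boundary region.

Several of our ingredients are borrowed. Lemma A.1 uses the Beta law as in [6]–[8], and sets samples aside to control distant neighbors in the spirit of [4]. Lemma A.2 condenses the variance argument of [6], [9], [1], which rests on the cone lemma of Stone [12]. Bounding an integrated bias through translates of $p$ is classical in kernel density estimation [13].

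The simplification comes from two observations.

1. The comparison of $g_x$ with $\gamma_{p(x)}$ can keep a factor $u^{k-1}e^{-cu/4}$ and needs no smoothness; see (III.3). It can then be integrated over all $x$ and $u$ at once, with no cut points or boundary layer.
2. A moment bound on $p$ forces its local minimal function to decay at infinity; see (A.1). This replaces the tail analysis in the consistency proof.

## III. Functionals of one density

Throughout this section, $\phi$ is measurable and
$$|\phi(u)|\lesssim\psi(u):=u^a+u^b,\qquad a\le0\le b.$$
The envelope in [1] is $u^a$ for $u\le1$ and $u^b$ for $u>1$, with arbitrary real $a,b$. Replacing these exponents by $a\wedge0$ and $b\vee0$ changes none of the hypotheses there, so nothing is lost.

By (I.1), whenever $\hat T$ and $f(p(X))$ are integrable,
$$|\mathbb E\hat T-T_f(p)|\lesssim\mathbb E\Delta(X),\qquad\Delta(x):=\int_0^\infty\psi(u)\,|g_x(u)-\gamma_{p(x)}(u)|\,du. \tag{III.1}$$

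### A. Consistency

Fix any $r>0$ and define
$$M(x)=\sup_{0<t\le r}\frac{P(B(x,t))}{\upsilon(t)},\qquad\mu(x)=\inf_{0<t\le r}\frac{P(B(x,t))}{\upsilon(t)},$$
$$F(x)=1+M(x)^{-a}+(1+\|x\|)^{db}\mu(x)^{-b}.$$
We use the following condition.

**(M)** The variables $M(X)^{-a}$, $\mu(X)^{-b}$, and $\|X\|^{db}$ have finite second moments.

**Theorem III.1 (Vanishing bias).** *If $k>-a$ and $\mathbb EF(X)<\infty$, then $\mathbb E\hat T\to T_f(p)$.*

**Theorem III.2 (Vanishing variance).** *If $k>-2a$ and (M) holds, then $\operatorname{Var}\hat T\to0$.*

By the Cauchy–Schwarz inequality, (M) implies $\mathbb EF(X)<\infty$. This gives the first part of the main theorem.

**Corollary III.3 (Consistency).** *If $k>-2a$ and (M) holds, then $\mathbb E(\hat T-T_f(p))^2\to0$.*

*Remark III.1.* This contains [1, Cor. III.3]. That result assumes $k>-2a$, continuity of $\phi$, and the following.

- If $a<0$, then $\mathbb EM(X)^k<\infty$.
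- If $b>0$, then $\mathbb E\mu(X)^{-2b}<\infty$, and $\mathbb E[\|X-X_1\|^{2db};\|X-X_1\|>t]$ decays at a prescribed speed along some sequence $t\to\infty$.

Finiteness of the last expectation for a single $t$ already gives $\mathbb E\|X\|^{2db}<\infty$ by Fubini's theorem. Hence (M) holds, with the smaller of the radii used in the two conditions.

*Remark III.2.* The unbiasedness statement [1, Thm. III.1] allows a general superlinear gauge $\xi(t)$ in place of $t^2$. Theorem III.1 contains it when $\xi(t)\ge t^2$, when $b=0$, and when $S$ is bounded. Without some such restriction the statement is false; see Example C.1.

#### 1) Proof of Theorem III.1 (vanishing bias)

We first choose $\eta>1$ such that $k>-\eta a$ and $\mathbb E\|X\|^{\eta db}<\infty$. This is immediate if $b=0$. If $b>0$, the bound $\mu\le1/\upsilon(r)$ and the hypothesis give $\mathbb E\|X\|^{db}<\infty$. Then (A.1) gives $F(x)\gtrsim(1+\|x\|)^{db(1+b)}$, so any $\eta$ close enough to $1$ works.

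Let $x$ be a Lebesgue point of $p$ with $p(x)>0$, as is true of $P$-almost every $x$. For each $u>0$,
$$\int_0^u|h_x(w)-p(x)|\,dw\le N\int_{\upsilon(\|z\|)<u/N}|p(x+z)-p(x)|\,dz\longrightarrow0.$$
Thus $\bar h_x\to p(x)$ pointwise, and $h_x\to p(x)$ in measure on bounded intervals. By (I.2), $g_x\to\gamma_{p(x)}$ in measure on bounded intervals as well. As in Scheffé's lemma, dominated convergence gives
$$\delta(x):=\int|g_x-\gamma_{p(x)}|=2\int(\gamma_{p(x)}-g_x)_+\longrightarrow0.$$

Lemma A.1 gives $\int\psi^\eta g_x\lesssim F(x)^\eta$. The same bound holds for $\gamma_{p(x)}$, because $\int u^s\gamma_t(u)\,du=t^{-s}\Gamma(k+s)/\Gamma(k)$ for $s>-k$ and $\mu(x)\le p(x)\le M(x)$. In particular, $\hat T$ and $f(p(X))$ are integrable. By Hölder's inequality,
$$\Delta(x)\lesssim F(x)\,\delta(x)^{1-1/\eta}. \tag{III.2}$$
Since $\delta\le2$, dominated convergence in (III.1) completes the proof. ∎

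#### 2) Proof of Theorem III.2 (vanishing variance)

Apply Lemma A.1(a) with $s=2a$ and Lemma A.1(c) with $s=2b$. They give $\mathbb E\psi^2(U_j(X))=o(m)$ for $j\in\{k,k+1\}$. The claim follows from Lemma A.2. ∎

### B. Convergence rates for smooth, bounded densities

The conditions here are those of [1].

- **(U)** $p\le C<\infty$ almost everywhere.
- **(L1)** $p$ is bounded away from zero on $S$.
- **(L2)** $S$ is bounded.
- **(L3)** For some $r>0$, $\operatorname{vol}(B(x,t)\cap S)\gtrsim\upsilon(t)$ for all $x\in S$ and $t\le r$.
- **(S)** $p$ is $\sigma$-Hölder continuous on the interior of $S$, where $\sigma\in(0,2]$. For $\sigma>1$, this means that $\nabla p$ is $(\sigma-1)$-Hölder continuous there.
- **(B)** $\partial S$ has finite $(d-1)$-dimensional Hausdorff measure.

After a change on a null set, $p\le C$ everywhere and $p=0$ off $S$.

**Theorem III.4 (Bias rate).** *Under these six conditions, if $k>-a$, then*
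$$|\mathbb E\hat T-T_f(p)|=O(m^{-(\sigma\wedge1)/d}).$$

**Theorem III.5 (Variance rate).** *Under (U) and (L1)–(L3), if $k>-2a$, then $\operatorname{Var}\hat T=O(m^{-1})$.*

Together they give the second part of the main theorem.

**Corollary III.6 (Convergence rate).** *Under the six conditions, if $k>-2a$, then*
$$\mathbb E(\hat T-T_f(p))^2=O(m^{-2(\sigma\wedge1)/d}+m^{-1}).$$

*Remark III.3.* The bias bound in [1, Thm. III.5] is $m^{-\lambda}$ up to logarithmic factors, where $\lambda=\lambda(\sigma,a,k)\le(\sigma\wedge1)/d$. The results above therefore contain [1, Thms. III.5 and III.6, Cor. III.7].

*Example III.1 ($\alpha$-entropy).* For $\alpha=3$ we have $\phi(u)\propto u^{-2}$. With $k=5$, $\sigma\ge1$, and $d\ge2$, the MSE bound in [1] is $m^{-3/(2d)}$ up to logarithmic factors. Corollary III.6 gives $O(m^{-2/d})$.

#### 1) Proof of Theorem III.4 (bias rate)

By (L1)–(L3), there is $c>0$ such that $p(x)\ge c$ and $P(B(x,\rho))\ge c\,\upsilon(\rho)$ for all $x\in S$ and $\rho\le\operatorname{diam}S$. For radii above $r$, this follows by comparison with $B(x,r)$.

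Fix $x\in S$ and write $t=p(x)$, $h=h_x(u)$, and $\bar h=\bar h_x(u)$. We claim that for all $u>0$,
$$|g_x(u)-\gamma_t(u)|\lesssim u^{k-1}e^{-cu/4}\Bigl(|h-t|+|\bar h-t|+\frac1N\Bigr). \tag{III.3}$$

If $u>N\upsilon(\operatorname{diam}S)$, then $g_x(u)=0$ and $\gamma_t(u)\lesssim u^{k-1}e^{-cu}\cdot u/N$, so (III.3) holds.

Otherwise, $t,\bar h\in[c,C]$ and $h\in[0,C]$. The numbers $\alpha=1-u\bar h/N$ and $\beta=e^{-ut/(N-k)}$ both lie in $[0,e^{-cu/N}]$, and $N-k-1\ge N/2$. The mean value theorem and the inequality $|e^{-y}-1+y|\le y^2/2$ for $y\ge0$ give
$$|\alpha^{N-k}-\beta^{N-k}|\le e^{-cu/2}(N-k)|\alpha-\beta|\lesssim e^{-cu/2}\Bigl(u|\bar h-t|+\frac{u+u^2}N\Bigr).$$
Now replace the factors $\kappa_N,\ h,\ \bar h^{k-1},\ \alpha^{N-k}$ in (I.2) by $1,\ t,\ t^{k-1},\ \beta^{N-k}$, one at a time. The first three are bounded, and they change by $O(1/N)$, $|h-t|$, and $O(|\bar h-t|)$. The fourth is at most $e^{-cu/2}$ in either version. Since $(u+u^2)e^{-cu/4}$ is bounded, (III.3) follows.

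Both $h_x(u)$ and $\bar h_x(u)$ are averages of $p(x+z)$ over shifts with $\|z\|\lesssim(u/N)^{1/d}$, and the averaging measures do not depend on $x$. Put $\theta=(\sigma\wedge1)/d\le1$. Fubini's theorem and Lemma A.3 give
$$\int\bigl(|h_x(u)-p(x)|+|\bar h_x(u)-p(x)|\bigr)\,dx\lesssim(u/N)^\theta.$$
Multiplying (III.3) by $\psi(u)$ and integrating first in $x$, we obtain
$$\int_S\Delta(x)\,dx\lesssim N^{-\theta}\int_0^\infty\psi(u)\,u^{k-1}e^{-cu/4}(1+u^\theta)\,du\lesssim N^{-\theta}. \tag{III.4}$$
The last integral is finite because $k+a>0$. Since $p\le C$ and $F$ is bounded on $S$, the theorem follows from (III.1). ∎

#### 2) Proof of Theorem III.5 (variance rate)

The function $F$ is bounded on $S$. By Lemma A.1(a) and (b), $\mathbb E\psi^2(U_j(X))=O(1)$ for $j\in\{k,k+1\}$. Now apply Lemma A.2. ∎

## IV. Functionals of two densities

Let $\hat T$ now denote the estimator (I.3). Assume that $P\ll Q$ and that $|\phi(u,v)|\lesssim\psi(u)\tilde\psi(v)$, where $\tilde\psi(v)=v^{\tilde a}+v^{\tilde b}$ and $\tilde a\le0\le\tilde b$. A tilde marks an object built from $(q,l,n,\tilde a,\tilde b)$ in place of $(p,k,N,a,b)$. The point $X$ still has density $p$. Both theorems below are proved in Appendix B.

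### A. Consistency

**Theorem IV.1 (Consistency).** *Let $k>-4a$ and $l>-4\tilde a$. Suppose that*
$$M(X)^{-a},\quad\mu(X)^{-b},\quad\tilde M(X)^{-\tilde a},\quad\tilde\mu(X)^{-\tilde b},\quad\|X\|^{d(b\vee\tilde b)},\quad\|Y_1\|^{d\tilde b}$$
*have finite fourth moments. Then $\hat T$ is asymptotically unbiased as $m,n\to\infty$. It is $L_2$-consistent if, in addition, $n=O(m)$ or $\mathbb E[F(X)^2\tilde F(X)^2]<\infty$.*

As in Remark III.1, the moment hypotheses follow from those of [1, Cor. IV.3]. The additional requirement is absent there, but it cannot be dropped; see Example C.2. It is automatic when $S$ is bounded. It is also automatic for KL divergence, where all four exponents may be halved.

### B. Convergence rates for smooth, bounded densities

**Theorem IV.2 (Bias and variance rates).** *Let $p$ and $q$ satisfy the six conditions of Section III-B, with orders $\sigma$ and $\tilde\sigma$. If $k>-a$ and $l>-\tilde a$, then*
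$$|\mathbb E\hat T-T_f(p,q)|=O(m^{-(\sigma\wedge1)/d}+n^{-(\tilde\sigma\wedge1)/d}).$$
*If $k>-2a$ and $l>-2\tilde a$, then $\operatorname{Var}\hat T=O(m^{-1}+n^{-1})$, even without (S) and (B).*

This contains the bias bound [1, Thm. IV.4], and it contains the MSE bound [1, Cor. IV.6] for $d\ge2$. The term $n^{-1}$ is missing from [1, Thm. IV.5 and Cor. IV.6]. Example C.3 shows that it is needed.

## V. Concluding remarks

Smoothness and the boundary measure enter the analysis only through $\int|p(x+z)-p(x)|\,dx$. The rates therefore hold with $\sigma=1$ for every density of bounded variation that satisfies (U) and (L1)–(L3), even one with jumps inside its support. We have not treated the truncated estimators of [1], growing $k$ and $l$, or general gauges $\xi$ for two densities.

## Appendix A. Technical lemmas

**Lemma A.1 (Moments).** *Let $j\ge1$ be fixed and $N\ge2j$.*

*(a) If $-j<s\le0$, then $\mathbb EU_j(x)^s\lesssim1+M(x)^{-s}$.*

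*(b) If $s\ge0$ and $\mathbb E\|X_1\|^{ds}<\infty$, then $\mathbb EU_j(x)^s\lesssim(1+\|x\|)^{ds}\,(N\wedge\mu(x)^{-1})^s$, and*
$$(1+\|x\|)^{ds}\lesssim\mu(x)^{-1}. \tag{A.1}$$

*(c) In the setting of (b), let $W$ be a random point independent of the samples, with $\mathbb E[\mu(W)^{-s}+\|W\|^{ds}]<\infty$. Then $\mathbb EU_j(W)^s=o(N)$.*

*Proof.* Let $Z=NP(B(x,R_j(x)))$. Then $Z/N$ is the $j$-th smallest of $N$ independent uniform variables. Hence, for $s>-j$,
$$\mathbb EZ^s=\frac{\Gamma(j+s)}{\Gamma(j)}\cdot\frac{N^s\,\Gamma(N+1)}{\Gamma(N+1+s)}\lesssim1. \tag{A.2}$$

(a) If $R_j(x)\le r$, then $Z\le M(x)U_j(x)$. Otherwise $U_j(x)\ge\upsilon(r)$. Thus $U_j(x)^s\lesssim1+M(x)^{-s}Z^s$, and (A.2) applies.

(b) Let $D=\max_{i\le j}\|X_i-x\|$, and let $R'$ be the $j$-NN distance of $x$ among $X_{j+1},\dots,X_N$. These are independent upper bounds on $R=R_j(x)$. The variable $Z'=NP(B(x,R'))$ has bounded $s$-th moment by (A.2), and $N\upsilon(R'\wedge r)$ is at most both $N\upsilon(r)$ and $Z'/\mu(x)$. Therefore
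$$U_j(x)=N\upsilon(R\wedge r)\,(1\vee R/r)^d\le(\upsilon(r)+Z')\,(N\wedge\mu(x)^{-1})\,(1\vee D/r)^d.$$
Taking $s$-th moments gives the first bound. The second follows from
$$\upsilon(r)\mu(x)(1+\|x\|)^{ds}\le P(B(x,r))(1+\|x\|)^{ds}\lesssim\int_{B(x,r)}(1+\|y\|)^{ds}p(y)\,dy\lesssim1.$$

(c) If $s<1$, part (b) gives $\mathbb EU_j(W)^s\lesssim N^s$. If $s\ge1$, its two bounds combine to give
$$N^{-1}\mathbb EU_j(x)^s\lesssim\mu(x)^{-s}\bigl(1\wedge(N\mu(x))^{-1}\bigr),$$
and dominated convergence applies. ∎

We use the Efron–Stein inequality in the following form [14, Thm. 3.1]. If $G$ is a square-integrable function of finitely many independent variables, and $G_j$ is any function of those variables other than the $j$-th, then $\operatorname{Var}G\le\sum_j\mathbb E(G-G_j)^2$.

**Lemma A.2 (Variance).** *For any measurable $\zeta$, with a constant depending only on $k$ and $d$,*
$$\operatorname{Var}\Bigl(\frac1m\sum_{i=1}^m\zeta(X_i,U_{k,i})\Bigr)\lesssim\frac1m\,\mathbb E\bigl[\zeta(X,U_k(X))^2+\zeta(X,U_{k+1}(X))^2\bigr].$$

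*Proof.* Assume that the right side is finite. Distance ties have probability zero. Write $i\to j$ if $i=j$ or if $X_j$ is one of the $k$ nearest neighbors of $X_i$. Each index sends $k+1$ arrows.

Each index $j$ receives at most $1+kc_d$ arrows, where $c_d$ depends only on $d$. To see this, cover $\mathbb R^d$ by $c_d$ cones with apex $X_j$ and angular diameter less than $\pi/3$. Of two points in one cone, the one farther from the apex is closer to the other point than to the apex. So in each cone only the $k$ other samples nearest to $X_j$ can send an arrow to $j$.

Let $G=\sum_i\zeta(X_i,U_{k,i})$, and let $G_j$ be this sum recomputed without $X_j$, keeping the normalization $N$. Then
$$|G-G_j|\le\sum_{i:\,i\to j}A_i,\qquad A_i=|\zeta(X_i,U_{k,i})|+|\zeta(X_i,U_{k+1,i})|.$$
By the Cauchy–Schwarz inequality, $\sum_j(G-G_j)^2\le(1+kc_d)(k+1)\sum_iA_i^2$. The Efron–Stein inequality completes the proof. ∎

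**Lemma A.3 (Translates).** *Under (U), (L2), (S), and (B), for all $z\in\mathbb R^d$,*
$$\int|p(x+z)-p(x)|\,dx\lesssim\|z\|^{\sigma\wedge1}.$$

*Proof.* The integral is at most $2$, so assume $0<\|z\|\le1$. By (B), $\partial S$ can be covered by balls of radii $\rho_i\le\|z\|$ with $\sum_i\rho_i^{d-1}\lesssim1$. The points $x$ whose segment $[x,x+z]$ meets the $i$-th ball lie in a box of volume at most $3\|z\|(2\rho_i)^{d-1}$. Since $p\le C$, the points whose segment meets $\partial S$ contribute $O(\|z\|)$ to the integral.

Every other segment lies entirely outside $S$, where $p=0$, or entirely in the interior of $S$. In the second case $|p(x+z)-p(x)|\lesssim\|z\|^{\sigma\wedge1}$. This is (S) when $\sigma\le1$. When $\sigma>1$, the gradient is Hölder continuous on a bounded set, hence bounded, and we integrate it along the segment. Finally, $S$ has finite volume. ∎

## Appendix B. Deferred proofs

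We prove Theorems IV.1 and IV.2 together.

**Step 1: Bounding the bias.** For fixed $x$, the variables $U_k(x)$ and $V_l(x)$ are independent. The inequality $|g\tilde g-\gamma\tilde\gamma|\le|g-\gamma|\tilde g+\gamma|\tilde g-\tilde\gamma|$ and the moment bounds preceding (III.2) give
$$|\mathbb E\hat T-T_f(p,q)|\lesssim\mathbb E\bigl[\Delta(X)\tilde F(X)+F(X)\tilde\Delta(X)\bigr].$$
In Theorem IV.1, $F(X)$ and $\tilde F(X)$ are square integrable, and $q(X)>0$ almost surely. The right side tends to zero by (III.2) with $\eta=2$, applied to both densities. In Theorem IV.2, $S$ lies in the support of $Q$, and $F,\tilde F$ are bounded on $S$. The bias rate follows from (III.4) for both densities.

**Step 2: Bounding the variance from the first sample.** With $Y=(Y_1,\dots,Y_n)$,
$$\operatorname{Var}\hat T=\mathbb E\operatorname{Var}(\hat T\mid Y)+\operatorname{Var}\mathbb E(\hat T\mid Y).$$
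By Lemma A.2 with $\zeta(x,u)=\phi(u,V_l(x))$, the first term is at most a constant times
$$\frac1m\sum_{j=k}^{k+1}\mathbb E\bigl[\psi^2(U_j(X))\,\tilde\psi^2(V_l(X))\bigr].$$
Conditioning on $X$ and using Lemma A.1 bounds this by $O(\mathbb E[F(X)^2\tilde F(X)^2]/m)$. In Theorem IV.1, it is also $o(\sqrt{mn})/m$, by the Cauchy–Schwarz inequality and Lemma A.1(a) and (c) applied to fourth powers. These bounds cover all cases.

**Step 3: Bounding the variance from the second sample.** We have
$$\mathbb E(\hat T\mid Y)=J(\Phi):=\int\Phi(x,V_l(x))\,dx,\qquad\Phi(x,v)=p(x)\,\mathbb E\phi(U_k(x),v),$$
and $|\Phi(x,v)|\lesssim p(x)F(x)\tilde\psi(v)$.

As in [11], let $C_j$ be the set of points $x$ that have $Y_j$ among their $l$ nearest neighbors. Deleting $Y_j$ changes $J(\Phi)$ by at most $\int_{C_j}A(x)\,dx$, where
$$A(x)=|\Phi(x,V_l(x))|+|\Phi(x,V_{l+1}(x))|.$$
On $C_j$ we have $V_l(x)\ge n\upsilon(\|x-Y_j\|)$, so $\int_{C_j}(1+V_l(x))^{-2}dx\le1/n$. Almost every $x$ lies in exactly $l$ of the sets $C_j$. The Efron–Stein and Cauchy–Schwarz inequalities therefore give
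$$\operatorname{Var}J(\Phi)\le\frac ln\int\mathbb E\bigl[A(x)^2(1+V_l(x))^2\bigr]\,dx. \tag{B.1}$$
In Theorem IV.2, the integral is bounded, by Lemma A.1 and $V_l\le V_{l+1}$. This proves that theorem.

For Theorem IV.1, let $\Phi_K$ equal $\Phi$ on the set $E_K=\{(x,v):p(x)F(x)\le K,\ 1/K\le v\le K\}$ and zero elsewhere. For fixed $K$, (B.1) applied to $\Phi_K$ gives $\operatorname{Var}J(\Phi_K)=O(1/n)$. By the Minkowski and Hölder inequalities,
$$\bigl(\mathbb EJ(\Phi-\Phi_K)^2\bigr)^{1/2}\lesssim\int p(x)F(x)\tilde F(x)\,\Pr\{(x,V_l(x))\notin E_K\}^{1/4}\,dx.$$
For $P$-almost every $x$, the law of $V_l(x)$ converges to a Gamma law. By dominated convergence, the right side vanishes as $n\to\infty$ and then $K\to\infty$. Hence $\operatorname{Var}J(\Phi)\to0$. ∎

## Appendix C. Counterexamples

Take $d=k=l=1$. The first two examples use a density of the type introduced in [10]:
$$p=2^{-j}\ \text{ on }I_j=[3^j,3^j+1],\qquad j\ge1.$$
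For $r=1$ we have $\mu\ge2^{-j-1}$ on $I_j$, so $\mathbb E\mu(X)^{-3/5}<\infty$. Since $3^{5/8}<2$, we also have $\mathbb E|X|^{5/8}<\infty$. Therefore
$$\mathbb E\bigl[|X-X_1|^{3/5};|X-X_1|>t\bigr]\lesssim t^{-1/40}.$$
It follows that condition $(\mathrm L_{pp};\xi,b)$ of [1] holds, with $\kappa_m=m^{25}$ in the notation used there, whenever $\xi(t^b)=t^{3/5}$.

With probability at least $1/4$, a sample of size at most $2^j$ misses $I_j$. It then stays at distance at least $3^{j-1}$ from $I_j$.

**Example C.1.** Let $\phi(u)=u^{1/2}$ and $\xi(t)=t^{6/5}$. The hypotheses of [1, Thm. III.1] hold, and $T_f(p)$ is finite. Yet along $N=2^j$,
$$\mathbb E\hat T\gtrsim2^{-j}(2^j3^j)^{1/2}\to\infty.$$

**Example C.2.** Let $q=p$ and $\phi(u,v)=(uv)^{3/20}$. The hypotheses of [1, Cor. IV.3] hold, and $T_f(p,q)$ is finite. Yet along $m=j$ and $n=2^j$,
$$\mathbb E\hat T^2\ge\frac1m\,\mathbb E\bigl(U_1(X)V_1(X)\bigr)^{3/10}\gtrsim\frac{2^{-j}\,18^{3j/10}}j\to\infty.$$

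**Example C.3.** Let $p$ be uniform on $[0,1]$, let $q_\epsilon(y)=(1+\epsilon y)/2$ on $[-1,1]$, and let $\phi(u,v)=v$. Then $T_f(p,q_\epsilon)=2-\epsilon+O(\epsilon^2)$. The bias is $O(1/m+1/n)$ uniformly over $|\epsilon|\le1/2$, since the constants in the six conditions are uniform.

Take $m=n^2$ and $\epsilon=n^{-1/2}$. Under $q_0$, the likelihood ratio of the second sample has variance $(1+\epsilon^2/3)^n-1\le1$. The Cauchy–Schwarz inequality, used as by Chapman and Robbins [15], gives for large $n$
$$\operatorname{Var}_0\hat T\ge(\mathbb E_\epsilon\hat T-\mathbb E_0\hat T)^2\gtrsim1/n.$$
The bounds in [1, Thm. IV.5 and Cor. IV.6] would instead give $n^{-2}$ up to logarithmic factors.
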